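\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\Mnaive}{{\rm M}^{\rm naive}}
\newcommand{\Mloc}{{\rm M}^{\rm loc}}
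\newcommand{\Mspl}{{\rm M}^{\rm spl}}
\newcommand{\Mbl}{{\rm M}^{\rm bl}}
\newcommand{\Anaive}{\calA^{\rm naive}_{\mathbf K}}
\newcommand{\Aspl}{\calA^{\rm spl}_{\mathbf K}}
\newcommand{\Abl}{\calA^{\rm bl}_{\mathbf K}}
\newcommand{\Sh}{{\rm Sh}_{\mathbf K}(G,X)}
\newcommand{\wti}{\widetilde}

\begin{document}

\title[Global equations for unitary splitting models]
{Global equations for splitting models of ramified unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zachos and Zhao proved that their splitting model for a ramified unitary
Shimura variety of signature $(n-1,1)$ and vertex level is flat, normal and
Cohen--Macaulay with reduced special fiber, and that one blow-up makes it
semi-stable. We give a short proof of these results. It rests on a
presentation of the entire splitting model by four equations in homogeneous
coordinates, which we obtain by linear algebra. No reduction to the worst
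point, and no earlier result on the geometry of local models, is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The purpose of this paper is to give a simple proof of the main results of
Zachos and Zhao \cite{ZZ} on integral models of unitary Shimura varieties at
ramified primes. Their models add a line to the Hodge filtration. We choose
this line first. The Hodge filtration is then a hyperplane in a known vector
bundle, and the conditions of the moduli problem become a few equations on
the linear form that defines it. These equations hold on the whole of the
(local) splitting model, and its properties can be read off from them.

\subsection{}
We fix some notation. Let $K$ be an imaginary quadratic field and $p$ an odd
prime ramified in $K$. Put $F=K\otimes\QQ_p$ and choose a uniformizer $\pi$
with $\pi^2\in\QQ_p$. Let $(G,X)$ be the unitary similitude Shimura datum of a
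hermitian space over $K$ which has signature $(n-1,1)$ and is split at $p$.
The level is $\mathbf K=K^pP_\ell$, where $K^p$ is sufficiently small and
$P_\ell$ is the stabilizer of the standard vertex lattice $\Lambda_\ell$. As
in \cite{ZZ}, the index $\ell$ is \emph{strongly non-special}, which amounts to
\begin{equation}\label{range}
\ell\geq 1,\qquad d:=n-2\ell\geq 3 .
\end{equation}
Let $\scrG$ be the smooth group scheme of similitude automorphisms of the
self-dual lattice chain generated by $\Lambda_\ell$.

Rapoport and Zink \cite{RZ} define a moduli scheme $\Anaive$ of abelian
schemes over $O_F$, together with a local model $\Mnaive$. Adding a line in
the Hodge filtration, such that $O_F$ acts on the line through the structure
map and on the quotient through its conjugate, gives schemes $\Aspl$ and
$\Mspl$. We write $\tau:\Mspl\to\Mnaive$ for the forgetful map. The definitions
are recalled in \S\ref{Moduli} and \S\ref{Shimura}.

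\subsection{}
The four theorems below are Theorems 1.1--1.4 of \cite{ZZ}.

\begin{Theorem}\label{ThmA}
The scheme $\Aspl$ is flat over $O_F$, normal and Cohen--Macaulay. Its special
fiber is reduced and its generic fiber is $\Sh\otimes_KF$. There is a diagram
\[
\Aspl\xleftarrow{\ \psi_1\ }\wti{\calA}^{\rm spl}_{\mathbf K}
\xrightarrow{\ \psi_2\ }\Mspl
\]
in which $\psi_1$ is a $\scrG$-torsor and $\psi_2$ is smooth and
$\scrG$-equivariant.
\end{Theorem}

The work lies in the study of $\Mspl$. Let $N=N_1\oplus N_2$ be the orthogonal
sum of a symplectic module of rank $2\ell$ and a split quadratic module of rank
$d$, with form $\{\,,\}$. We show in Theorem \ref{Equations} that $\Mspl$ has
homogeneous coordinates $v=v_1+v_2\in N$, $z\in N_2$ and $c,s\in\Aff^1$, defined
up to an action of $\Gm^2$, in which its equations are
\[
v_2\wedge z=0,\qquad cv_2=\pi z,\qquad \{v_2,z\}=2\pi s,\qquad \{z,z\}=2cs .
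\]
Wherever one of $v_2$, $z$, $c$ is non-zero, a substitution puts these equations
in semi-stable form. Near the remaining points they define a hypersurface in
the scheme of $2\times d$ matrices of rank at most one, times an affine space.
This gives the following.

\begin{Theorem}\label{ThmB}
{\rm a)} The scheme $\Mspl$ is flat over $O_F$, normal and Cohen--Macaulay.

{\rm b)} Its special fiber is reduced. It has three irreducible components,
which represent the functors of Definition \ref{DefComp}. Exactly one of them
is singular.
\end{Theorem}

Let $\Abl$ be the blow-up of $\Aspl$ along the closed subscheme of the special
fiber on which $\pi\in O_F$ acts by zero on the Hodge filtration.

\begin{Theorem}\label{ThmC}
The scheme $\Abl$ is a semi-stable model of $\Sh\otimes_KF$.
\end{Theorem}

The corresponding subscheme of $\Mspl$ is the fiber of $\tau$ over the so-called
worst point $*$. Let $\Mbl$ be the blow-up of $\Mspl$ along it.

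\begin{Theorem}\label{ThmD}
The fiber $\tau^{-1}(*)$ is an irreducible component of the special fiber of
$\Mspl$, isomorphic to $\PP^{n-1}$. The scheme $\Mbl$ has an open cover by
schemes smooth over $\Spec O_F[u,x,y]/(uxy-2\pi)$. In particular it is regular,
and its special fiber is a reduced divisor with normal crossings.
\end{Theorem}

\subsection{}
We end the introduction with a comparison to earlier work. The proof in
\cite{ZZ} first reduces to a neighborhood of $\tau^{-1}(*)$. For this it draws
on the topological flatness of the wedge local model \cite{Sm1,Sm2} and on the
Schubert stratification of the local model \cite{PR3,Zhu}. It then eliminates
variables from a system of equations in two $n\times n$ matrices and two
vectors. Finally, it takes the flatness, Cohen--Macaulayness, reducedness and
irreducible components of the resulting chart from the study of orthogonal
local models in \cite{Za}. He, Luo and Shi \cite{HLS} reach a semi-stable model
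by another route. They start from the local model, as analyzed by Luo
\cite{Luo}, add two lines, and take a flat closure. Their model is identified
with $\Mbl$ in the appendix of \cite{ZZ2}.

Our proof uses none of these results. The reduction step disappears because the
equations are global, and the elimination is replaced by the evaluation of two
bilinear forms. Apart from general commutative algebra, the only input for
Theorem \ref{ThmB} is the classical description of the ring of $2\times d$
matrices of rank at most one. The semi-stability of $\Mbl$ does not need even
that. For the passage to Shimura varieties we use the local model diagram of
\cite{RZ}, as \cite{ZZ} does.

Several ideas are borrowed. Choosing the line first goes back to Pappas and
Rapoport \cite{PR2} and to Kr\"amer, who used it to describe the special fiber
at self-dual level \cite[proof of Theorem 4.5]{Kr}. The locus $s=1$ of our
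equations recovers the charts of \cite[Proposition 4.2]{ZZ}, and we blow it up
by the same substitution as in \cite[\S7]{ZZ}. The treatment of such a chart as
a hypersurface in a determinantal scheme follows \cite{P} and \cite{PaZa}. What
is new, to our knowledge, is Theorem \ref{Equations} and the resulting direct
proof.

\section{Preliminaries}

\subsection{Lattices and pairings}\label{Lattices}
Until \S\ref{Shimura}, $F/F_0$ is any ramified quadratic extension of complete
discretely valued fields with perfect residue field $k$ of characteristic
$\neq2$, and $\pi\in F$ is a uniformizer with $\bar\pi=-\pi$. Let $V=F^n$ carry
the hermitian form $\phi(ae_i,be_{n+1-j})=\bar ab\,\delta_{ij}$ and the
symmetric $F_0$-bilinear form $(f,g)=\frac12{\rm Tr}_{F/F_0}\,\phi(f,g)$. Put
\[
\Lambda_i={\rm span}_{O_F}(\pi^{-1}e_1,\dots,\pi^{-1}e_i,e_{i+1},\dots,e_n),
\qquad \Lambda=\Lambda_\ell,\qquad \Lambda'=\Lambda_{n-\ell},
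\]
with $\ell$ as in \eqref{range}. We write $t$ for the action of $\pi$ on these
lattices. Let $\alpha:\Lambda\to\Lambda'$ be the inclusion and let
$\beta:\Lambda'\to\Lambda$ be multiplication by $\pi$. The form $(\alpha f,g)$
on $\Lambda$ is symmetric, and the form $(f,\beta g)$ on $\Lambda'$ is
alternating.

We have $\Lambda=N\oplus tN$, where $N=N_1\oplus N_2$ and
\begin{align*}
N_1&={\rm span}_{O_{F_0}}(\pi^{-1}e_1,\dots,\pi^{-1}e_\ell,
e_{n-\ell+1},\dots,e_n),\\
N_2&={\rm span}_{O_{F_0}}(e_{\ell+1},\dots,e_{n-\ell}).
\end{align*}
The components of $x\in N$ are denoted by $x_1,x_2$. Let
$\iota:\Lambda\to\Lambda'$ be the $O_F$-linear isomorphism which is $1$ on $N_1$
and $\pi^{-1}$ on $N_2$, and set $\{x,y\}=\phi(\pi\iota x,y)$ for $x,y\in N$. On
the given basis one sees that $\{\,,\}$ is a perfect $O_{F_0}$-valued form,
alternating on $N_1$ and symmetric on $N_2$, and that $N_1$ and $N_2$ are
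orthogonal. For $w\in N_2$ we put $q(w)=\{w,w\}$.

From now on we use $\iota$ to write $\Lambda'$ also as $N\oplus tN$. Then
$\alpha$ and $\beta$ are the $O_F$-linear maps with
\begin{equation}\label{alphabeta}
\alpha x=x_1+tx_2,\qquad \beta x=tx_1+x_2\qquad(x\in N).
\end{equation}
Since $\phi(\iota x,y)=-\pi^{-1}\{x,y\}$, the pairing
$\Lambda'\times\Lambda\to O_{F_0}$ is $(x+tx',y+ty')=\{x',y\}-\{x,y'\}$. In
particular it is perfect.

Let $R$ be an $O_F$-algebra. A subscript $R$ denotes $-\otimes_{O_{F_0}}R$, and
$\pi$ now denotes the scalar in $R$. Put $\theta=t-\pi$, so that
$(t+\pi)\theta=0$. Both $\Lambda_R$ and $\Lambda'_R$ are equal to
$N_R\oplus\theta N_R$, and for $x,x',y,y'\in N_R$ we have
\begin{gather}
(x+\theta x',\,y+\theta y')=\{x',y\}-\{x,y'\},\label{pairing}\\
(t+\pi)(x+\theta x')=2\pi x+\theta x,\qquad
\theta(x+\theta x')=\theta(x-2\pi x').\label{action}
\end{gather}
Thus $\ker(t+\pi)={\rm im}\,\theta=\theta N_R$ and $\ker\theta=(t+\pi)N_R$. The
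maps $\alpha$ and $\beta$ preserve $\theta N_R$. By \eqref{pairing}, this
submodule is therefore totally isotropic for both $(\alpha f,g)$ and
$(f,\beta g)$.

A vector in a finite free $R$-module is \emph{unimodular} if its coordinates
generate the unit ideal. Let $h$ be a unimodular linear form. A linear form
vanishes on $\ker h$ if and only if it is a multiple of $h$, and the multiplier
is then unique. An alternating form $\Omega$ vanishes on $\ker h$ if and only if
$\Omega\wedge h=0$. To see both facts, extend $h$ locally to a basis.

\subsection{Quadrics and matrices of rank one}
We also write $N$, $N_1$, $N_2$ for the corresponding affine spaces over $O_F$.
The module $N_2$ has a basis $\epsilon_1,\dots,\epsilon_d$ with
$q(\epsilon_i)=0$. Indeed, take $e_{\ell+1},\dots,e_{n-\ell}$ and, if $d$ is odd,
add $e_{\ell+1}-\frac12e_{n-\ell}$ to the middle vector. The linear forms
$\{\epsilon_i,\cdot\}$ are coordinates on $N_2$. Let $H_i\subset N_2$ be the
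affine hyperplane $\{\epsilon_i,w\}=1$.

\begin{Lemma}\label{smoothq}
The morphism $q:H_i\to\Aff^1$ is smooth.
\end{Lemma}

\begin{proof}
Translation by $a\epsilon_i$ preserves $H_i$, and $q(w+a\epsilon_i)=q(w)+2a$ on
$H_i$. So $q$ has a partial derivative equal to the unit $2$.
\end{proof}

We call a flat $O_F$-scheme of finite type \emph{semi-stable} if it is regular,
its generic fiber is smooth, and its special fiber is a reduced divisor with
normal crossings. This holds for any scheme of finite type that is, locally for
the \'etale topology, smooth over one of the schemes
\[
S_r=\Spec O_F[u_1,\dots,u_r]/(u_1\cdots u_r-2\pi).
\]
Note that $S_1=\Spec O_F$. We will use the following classical result; see
\cite{EN} and \cite{BV}.

\begin{Proposition}\label{Segre}
Let $B$ be $O_F$ or $k$. Let $v_2,z,w$ be vectors of $d$ indeterminates, and let
$D_B=B[v_2,z]/(v_2\wedge z)$ be the quotient by the $2\times2$ minors of
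$[\,v_2\mid z\,]$. Then $D_B$ is Cohen--Macaulay. The substitution $v_2=xw$,
$z=yw$ identifies it with the subring of $B[x,y,w]$ spanned by the monomials
which have the same degree in $(x,y)$ as in $w$. In particular $D_B$ is a
domain, and $\dim D_k=d+1$.\qed
\end{Proposition}

\section{The moduli problems}\label{Moduli}

\subsection{Local models}
The \emph{naive local model} $\Mnaive$ is the projective $O_F$-scheme whose
$R$-points are the pairs of $t$-stable submodules $\calF\subset\Lambda_R$ and
$\calF'\subset\Lambda'_R$ with the following properties.
\begin{enumerate}
\item They are locally direct summands of rank $n$, and each is the orthogonal
complement of the other for $(\,,)$.
\item $\alpha(\calF)\subset\calF'$ and $\beta(\calF')\subset\calF$.
\item On $\calF$ and on $\calF'$, the characteristic polynomial of $t$ is
$(X+\pi)^{n-1}(X-\pi)$.
\end{enumerate}
The \emph{wedge local model} is cut out by one more condition.
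\begin{enumerate}
\item[(4)] On $\calF$ and on $\calF'$, we have $\wedge^2(t+\pi)=0$ and
$\wedge^n(t-\pi)=0$.
\end{enumerate}
The \emph{local model} $\Mloc$ is the scheme-theoretic closure of the generic
fiber in $\Mnaive$. The \emph{worst point} $*$ is the $k$-point
$(t\Lambda_k,t\Lambda'_k)$.

\subsection{The splitting model}
Following \cite[\S3.2]{ZZ}, the \emph{splitting model} $\Mspl$ is the projective
$O_F$-scheme of triples $(\calF,\calF',\calL)$, where $(\calF,\calF')$ is a point
of the wedge local model and $\calL\subset\Lambda'_R$ is locally a direct summand
of rank one with
\begin{equation}\label{split}
(t-\pi)\calL=0,\qquad (t+\pi)\calF'\subset\calL\subset\calF'.
\end{equation}
In \cite{ZZ} this triple is written
$(\calF_\ell,\calF_{n-\ell},\mathcal G_{n-\ell})$.

The map $\tau:\Mspl\to\Mnaive$ which forgets $\calL$ is $\scrG$-equivariant. It
is an isomorphism on generic fibers. Indeed, if $\pi$ is invertible, (3) says
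that the eigenspaces of $t$ for $\pi$ and $-\pi$ have ranks $1$ and $n-1$. Then
(4) holds, and \eqref{split} says that $\calL$ is the $\pi$-eigenspace in
$\calF'$.

\section{Global equations and affine charts}

\subsection{Equations of $\Mspl$}
Let $\calY$ be the $O_F$-scheme of quadruples
$(v,z,c,s)\in N\times N_2\times\Aff^1\times\Aff^1$ such that $v$ and $(z,c,s)$
are unimodular and
\begin{equation}\label{E}
v_2\wedge z=0,\qquad cv_2=\pi z,\qquad \{v_2,z\}=2\pi s,\qquad q(z)=2cs .
\end{equation}
The torus $\Gm^2$ acts on $\calY$ by
$(a,b)\cdot(v,z,c,s)=(av,\,bz,\,a^{-1}bc,\,abs)$.

\begin{Theorem}\label{Equations}
The formulas $\calL=R\,(t+\pi)v$,
\[
\calF'=\bigl\{\lambda v+\theta x\ \big|\ \lambda\in R,\ x\in N_R,\
\{x,cv_1+z\}=\lambda s\bigr\}
\]
and $\calF=(\calF')^\perp$ define a morphism $\calY\to\Mspl$. It is a
$\Gm^2$-torsor for the Zariski topology.
\end{Theorem}

\begin{proof}
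We work Zariski locally on $\Spec R$. We start with a pair $(\calF,\calF')$
satisfying (1) and a line $\calL$, and impose the other conditions in turn.

\smallskip
\emph{Step 1: The conditions \eqref{split}.}
By \eqref{action}, the condition $\theta\calL=0$ means that
\[
\calL=R\,(t+\pi)v=R\,(2\pi v+\theta v)
\]
for a unimodular $v\in N_R$. The inverse image of $\calL$ under $t+\pi$ is then
$E=Rv\oplus\theta N_R$, a direct summand of rank $n+1$. So
$(t+\pi)\calF'\subset\calL$ means that $\calF'$ is a hyperplane in $E$, that is,
\begin{equation}\label{Fprime}
\calF'=\bigl\{\lambda v+\theta x\ \big|\ \{x,\zeta\}=\lambda s\bigr\}
\end{equation}
for a unimodular pair $(\zeta,s)\in N_R\oplus R$. An element $y'+\theta y$ of
$\Lambda_R$ induces the linear form $\{x,y'\}-\lambda\{v,y\}$ on $E$. It lies in
$\calF$ if and only if this form equals $\mu(\{x,\zeta\}-\lambda s)$ for some
$\mu\in R$, which is then unique. Hence
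\begin{equation}\label{F}
\calF=\bigl\{\mu\zeta+\theta y\ \big|\ \{v,y\}=\mu s\bigr\}.
\end{equation}
The remaining condition $\calL\subset\calF'$ reads
\begin{equation}\label{trace}
\{v,\zeta\}=2\pi s .
\end{equation}

\smallskip
\emph{Step 2: Stability under $t$ and conditions {\rm(3)}, {\rm(4)} follow.}
The operator $t+\pi$ sends $\lambda v+\theta x$ to $\lambda(2\pi v+\theta v)$,
and $\mu\zeta+\theta y$ to $\mu(2\pi\zeta+\theta\zeta)$. By \eqref{trace}, the
vectors in parentheses lie in $\calF'$ and $\calF$, with $\lambda=2\pi$ and
$\mu=2\pi$ respectively. So on each of the two modules, $t+\pi$ is an
endomorphism which factors through $R$ and has trace $2\pi$. This gives
$\wedge^2(t+\pi)=0$ and (3). Putting $X=\pi$ in (3) gives $\wedge^n(t-\pi)=0$.

\smallskip
\emph{Step 3: The condition $\alpha(\calF)\subset\calF'$.}
By (1), this says that $\calF$ is totally isotropic for the symmetric form
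$(\alpha f,g)$. That form vanishes on $\theta N_R$. Since
$\alpha\zeta=(\zeta_1+\pi\zeta_2)+\theta\zeta_2$ by \eqref{alphabeta}, formula
\eqref{pairing} gives
\[
(\alpha\zeta,\theta y)=-\{\zeta_1+\pi\zeta_2,\,y\},\qquad
(\alpha\zeta,\zeta)=q(\zeta_2).
\]
Choose $y_0$ with $\{v,y_0\}=s$. By \eqref{F}, the module $\calF$ is spanned by
$f=\zeta+\theta y_0$ and the vectors $\theta y$ with $\{v,y\}=0$. These vectors
are all orthogonal to $f$ if and only if
\begin{equation}\label{defc}
\zeta_1+\pi\zeta_2=cv
\end{equation}
for some $c\in R$, which is then unique. In that case
$(\alpha f,f)=q(\zeta_2)-2cs$. Writing $z=\zeta_2$, we find that
$\alpha(\calF)\subset\calF'$ is equivalent to the existence of $c$ with
\begin{equation}\label{step3}
\zeta=cv_1+z,\qquad cv_2=\pi z,\qquad q(z)=2cs .
\end{equation}
Assume this. As $\{v_1,v_1\}=0$, equation \eqref{trace} becomes
$\{v_2,z\}=2\pi s$.

\smallskip
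\emph{Step 4: The condition $\beta(\calF')\subset\calF$.}
By (1), this says that the alternating form $\Omega(f,g)=(f,\beta g)$ on $E$
vanishes on $\calF'$. Regard $\lambda$ as a linear form on $E$, and regard
$y\in N_R$ as the linear form $\lambda v+\theta x\mapsto\{x,y\}$. Then
$E^*=N_R\oplus R\lambda$ and $\calF'=\ker(\zeta-s\lambda)$. The form $\Omega$
vanishes on $\theta N_R$, and $\Omega(\theta x,v)=\{x,\pi v_1+v_2\}$ because
$\beta v=(\pi v_1+v_2)+\theta v_1$. Therefore
\[
\Omega=(\pi v_1+v_2)\wedge\lambda .
\]
So $\Omega\wedge(\zeta-s\lambda)=0$ if and only if $(\pi v_1+v_2)\wedge\zeta=0$.
By \eqref{step3},
\[
(\pi v_1+v_2)\wedge\zeta=v_1\wedge(\pi z-cv_2)+v_2\wedge z=v_2\wedge z .
\]
Hence the condition is $v_2\wedge z=0$.

\smallskip
We have shown that the conditions defining $\Mspl$ are equivalent to \eqref{E}.
By \eqref{defc} and \eqref{step3}, the coordinates of $\zeta$ generate the same
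ideal as those of $(z,c)$. Thus $(\zeta,s)$ is unimodular exactly when $(z,c,s)$
is. The quadruple $(v,z,c,s)$ depends only on the choice of a generator of
$\calL$ and of an equation for $\calF'$ in $E$. Rescaling these by units $a$ and
$b$ gives the stated action of $\Gm^2$.
\end{proof}

\begin{Corollary}\label{center}
The subscheme $\tau^{-1}(*)$ of $\Mspl$ is defined by the ideal $\calI=(z,c)$ and
is isomorphic to $\PP^{n-1}_k$. In the special fiber it is also defined by either
of the conditions $t\calF=0$ and $t\calF'=0$.
\end{Corollary}

\begin{proof}
Suppose that $\pi=0$ in $R$. The kernels of $t$ on $\Lambda_R$ and $\Lambda'_R$
are the summands $tN_R$ of rank $n$, which are orthogonal complements of each
other. So each of the two conditions says that $(\calF,\calF')=(tN_R,tN_R)$. By
\eqref{Fprime} this means $\zeta=0$, that is, $z=0$ and $c=0$.

For arbitrary $R$, if $z=0$ and $c=0$, then $s$ is a unit and \eqref{E} reduces
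to $\pi=0$. After scaling $s$ to $1$, we are left with a unimodular vector $v$ up
to a unit.
\end{proof}

\subsection{The affine charts}
Let $\Sigma\simeq\PP^{2\ell-1}_k$ be the linear subspace $v_2=0$ of
$\tau^{-1}(*)$, and put
\[
T=\Spec O_F[v_2,z]/\bigl(v_2\wedge z,\ \{v_2,z\}-2\pi\bigr).
\]
We call the $k$-point $v_2=z=0$ the origin of $T$.

\begin{Proposition}\label{charts}
{\rm a)} The complement of $\Sigma$ in $\Mspl$ is covered by open subschemes which
are smooth over $S_1$ or $S_2$, of relative dimension $n-1$ over $O_F$. The ideal
$\calI$ is invertible on it.

{\rm b)} The subscheme $\Sigma$ is covered by open subschemes of $\Mspl$ isomorphic
to $\Aff^{2\ell-1}\times T$. On each of them $\calI=(z)$, and $\Sigma$ is the fiber
over the origin of $T$.
\end{Proposition}

\begin{proof}
At every point, some coordinate of $v_2$ or of $v_1$ is a unit.

\smallskip
\emph{Case 1: $\{\epsilon_i,v_2\}$ is a unit.}
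Use the first factor of $\Gm^2$ to make $v_2\in H_i$. The first two equations of
\eqref{E} say that $z=yv_2$ and $c=\pi y$, where $y=\{\epsilon_i,z\}$. The fourth
is then $y$ times the third. So this open subscheme is
\[
\bigl\{(v_1,v_2,[y:s])\in N_1\times H_i\times\PP^1\ \big|\ y\,q(v_2)=2\pi s\bigr\}.
\]
By Lemma \ref{smoothq} and base change, the part $s=1$ is smooth over $S_2$, and
the part $y=1$ is smooth over $\Spec O_F[s]$. The ideal $\calI=(y)$ is invertible.

\smallskip
In the other cases, we use the first factor of $\Gm^2$ to make a coordinate of
$v_1$ equal to $1$. As $v_1$ does not occur in \eqref{E}, it contributes a factor
$\Aff^{2\ell-1}$. We use the second factor to make a coordinate of $(z,c,s)$ equal
to $1$.

\smallskip
\emph{Case 2: $c=1$.}
The equations reduce to $v_2=\pi z$ and $s=q(z)/2$. The chart is $\Aff^{n-1}$, and
$\calI=(1)$.

\smallskip
\emph{Case 3: $z\in H_i$.}
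The first equation says that $v_2=xz$, where $x=\{\epsilon_i,v_2\}$. The second and
fourth become
\[
cx=\pi,\qquad q(z)=2cs,
\]
and they imply the third. By Lemma \ref{smoothq}, the chart is smooth over
$\Spec O_F[c,x,s]/(cx-\pi)\simeq S_2\times\Aff^1$. Again $\calI=(1)$.

\smallskip
\emph{Case 4: $s=1$.}
The fourth equation gives $c=q(z)/2$. Contracting $v_2\wedge z=0$ with $z$ gives
$q(z)v_2=\{v_2,z\}z$, so the second equation follows from the others. The chart is
$\Aff^{2\ell-1}\times T$, and $\calI=(z)$.

\smallskip
The open subschemes in Cases 1--3 have relative dimension $n-1$ and cover the
complement of $\Sigma$. Those in Case 4 cover $\Sigma$.
\end{proof}

\section{Flatness and reducedness}

\begin{Theorem}\label{flat}
The scheme $\Mspl$ is flat over $O_F$, Cohen--Macaulay and normal, and its special
fiber is reduced.
\end{Theorem}

\begin{proof}
We have $T=\Spec D_{O_F}/(f)$ with $f=\{v_2,z\}-2\pi$. In the notation of
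Proposition \ref{Segre}, the image of $f$ in the domain $D_k$ is
$xy\,q(w)\neq0$. So $T$ and its special fiber $T_k$ are hypersurfaces in integral
Cohen--Macaulay schemes. Both are therefore Cohen--Macaulay, and $T_k$ has pure
dimension $d$. If $\pi g=fh$ in $D_{O_F}$, then $h$ vanishes in $D_k$, so $\pi$
divides $h$ and $f$ divides $g$. Hence $T$ is flat.

By Proposition \ref{charts}, it follows that $\Mspl$ is flat, and that it and its
special fiber are Cohen--Macaulay. The same proposition shows that $\Mspl$ is
semi-stable outside $\Sigma$, which has codimension $d>0$ in the special fiber.
Thus the special fiber is generically reduced, and $\Mspl$ is regular in
codimension one. Serre's criteria now give reducedness and normality.
\end{proof}

Since $\tau$ is an isomorphism on generic fibers, flatness has the following
consequence.

\begin{Corollary}
The scheme-theoretic image of $\tau$ is $\Mloc$.\qed
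\end{Corollary}

\section{The irreducible components of the special fiber}

In this section $R$ is a $k$-algebra, so that $\theta=t$ and $\calL=R\,tv$. Let
$\calL^\dagger\subset\Lambda_R$ be the orthogonal complement of the inverse image
of $\calL$ under $t$. By \eqref{pairing},
\[
\calL^\dagger=\bigl\{ty\ \big|\ y\in N_R,\ \{v,y\}=0\bigr\}.
\]
The following functors are those of \cite[\S6]{ZZ}, where $\calL^\dagger$ is
written $\mathcal G_{n-\ell}^{\perp'}$, and $\alpha$, $\beta$ are written $A_\ell$,
$tA_\ell^{-1}$.

\begin{Definition}\label{DefComp}
Let $M_1$, $M_2$, $M_3$ be the subfunctors of $\Mspl\otimes k$ given by
\begin{align*}
M_1&:\quad t\calF=0\ \text{ and }\ t\calF'=0;\\
M_2&:\quad \beta(\calL)\subset\calL^\dagger\ \text{ and }\
\alpha(\calF)\subset t\Lambda'_R;\\
M_3&:\quad \calL\subset\alpha(\calL^\dagger).
\end{align*}
\end{Definition}

\begin{Theorem}\label{components}
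The functors $M_1$, $M_2$, $M_3$ are integral closed subschemes of dimension $n-1$,
and they are the irreducible components of $\Mspl\otimes k$. The schemes $M_1$ and
$M_3$ are smooth, and $M_2$ is singular.
\end{Theorem}

\begin{proof}
We claim that, inside the special fiber,
\[
M_1=V(z,c),\qquad M_2=V(c,q(v_2)),\qquad M_3=V(v_2).
\]
For $M_1$ this is Corollary \ref{center}. Since $\beta(tv)=tv_2$, the first
condition on $M_2$ is $q(v_2)=0$. By \eqref{F}, the image of $\alpha(\calF)$ modulo
$t$ is spanned by $\zeta_1=cv_1$. As $cv_2=0$ and $v$ is unimodular, the second
condition on $M_2$ is $c=0$. Finally $\alpha(ty)=ty_1$, so the condition on $M_3$
forces $v_2=0$. Conversely, if $v_2=0$, then $tv\in\calL^\dagger$ and
$\alpha(tv)=tv$. This proves the claim.

The three subschemes cover the special fiber. Indeed, at a point with $v_2\neq0$,
the equations \eqref{E} give $c=0$, $z=yv_2$ and $y\,q(v_2)=0$, so the point lies
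in $M_1$ or $M_2$.

We know that $M_1\simeq\PP_k^{n-1}$. The inverse image of $M_3$ in $\calY$ is the
product of $\Aff_k^{2\ell}\smallsetminus0$ with the punctured cone over the smooth
quadric $q(z)=2cs$. So $M_3$ is smooth and irreducible of dimension $n-1$.

The inverse image of $M_2$ is open in $\Aff_k^{2\ell+1}\times C$, where the first
factor has coordinates $(v_1,s)$ and
\[
C=\Spec D_k/\bigl(q(v_2),\ \{v_2,z\},\ q(z)\bigr).
\]
In $k[x,y,w]$ these three generators are $x^2q(w)$, $xy\,q(w)$ and $y^2q(w)$.
Comparing degrees in $(x,y)$ and in $w$ shows that they generate the ideal
$D_k\cap q(w)k[x,y,w]$ of $D_k$. This ideal is prime, because a non-degenerate
quadratic form in $d\geq3$ variables is irreducible. So $C$ is integral. It is the
affine cone over $\PP^1\times Q$, where $Q\subset\PP^{d-1}$ is the quadric $q=0$,
and it has dimension $d$. Its equations are quadratic, so its tangent space at the
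vertex has dimension $2d$. Hence $M_2$ is integral of dimension $n-1$, and it is
singular along $\Sigma$, which is non-empty since $\ell\geq1$.

The three subschemes are distinct, since only $M_2$ is singular and $v_2$ does not
vanish on $M_1$. As they have the same dimension, they are the irreducible
components.
\end{proof}

Theorems \ref{flat} and \ref{components} together prove Theorem \ref{ThmB}.

\section{A semi-stable resolution}

Let $\rho:\Mbl\to\Mspl$ be the blow-up of the ideal $\calI$ of $\tau^{-1}(*)$. This
subscheme is $\scrG$-stable and lies in the special fiber. So $\rho$ is
$\scrG$-equivariant and is an isomorphism on generic fibers.

\begin{Proposition}\label{blowT}
The blow-up of $T$ along the ideal $(z)$ is covered by the $d$ charts
\[
T_i=\bigl\{(x,y,w)\in\Aff^2\times H_i\ \big|\ xy\,q(w)=2\pi\bigr\},
\]
which map to $T$ by $v_2=xw$, $z=yw$. Each $T_i$ is smooth over $S_3$.
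\end{Proposition}

\begin{proof}
The map $(q(w),x,y):T_i\to S_3$ is a base change of $q:H_i\to\Aff^1$, so it is
smooth. In particular $y$ is not a zero divisor in $\calO(T_i)$.

Let $A=\calO(T)$, and put $x=\{\epsilon_i,v_2\}$ and $y=\{\epsilon_i,z\}$ in $A$. The
ring of the $i$-th chart of the blow-up is the $A$-subalgebra of $A[1/y]$ generated
by the coordinates of $w=z/y\in H_i$. After inverting $y$, the equation
$v_2\wedge z=0$ is equivalent to $v_2=xw$, and the other equation of $T$ becomes
$xy\,q(w)=2\pi$. Hence $A[1/y]=\calO(T_i)[1/y]$. The subalgebra in question is
generated over $O_F$ by $x$, $y$ and the coordinates of $w$, so it is $\calO(T_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
The assertion about $\tau^{-1}(*)=M_1$ is contained in Corollary \ref{center} and
Theorem \ref{components}. By Proposition \ref{charts}, the map $\rho$ is an
isomorphism over the complement of $\Sigma$. By Proposition \ref{blowT}, the rest of
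$\Mbl$ is covered by charts $\Aff^{2\ell-1}\times T_i$. So $\Mbl$ has relative
dimension $n-1$, and it is Zariski locally smooth over some $S_r$ with $r\leq3$.

It remains to see that we may take $r=3$. A smooth morphism to $S_r$ as above factors
locally through an \'etale morphism to $S_r\times\Aff^{n-r}$. Keep $3-r$ of the affine
coordinates, and add $1$ to those which vanish at the given point. Near that point we
obtain a smooth morphism to $S_r\times\Gm^{3-r}$, which is isomorphic to an open
subscheme of $S_3$.
\end{proof}

\begin{Remark}
In the charts $\Aff^{2\ell-1}\times T_i$, the subscheme $\rho^{-1}(\Sigma)$ is given by
$x=y=0$ and has codimension two. So $\rho$ creates no new component, and the special
fiber of $\Mbl$ consists of three smooth components.
\end{Remark}

\section{Application to Shimura varieties}\label{Shimura}

We return to the setting of the introduction, with $F_0=\QQ_p$. Let $\Anaive$ be the
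moduli space of \cite[Definition 6.9]{RZ} for the self-dual lattice chain generated by
$\Lambda_\ell$. It classifies chains of abelian schemes up to prime-to-$p$ isogeny,
with $O_K$-action, polarization and $K^p$-level structure, subject to the determinant
condition. We use the following standard facts; see \cite[Chapters 3 and 6]{RZ},
\cite[\S2]{P} and \cite[\S1]{PR3}.
\begin{enumerate}
\item[(i)] $\Anaive$ is a quasi-projective $O_F$-scheme with generic fiber
$\Sh\otimes_KF$.
\item[(ii)] The scheme $\wti\calA$ of isomorphisms of polarized chains between the de
Rham homology of the universal chain and the standard lattice chain is a
$\scrG$-torsor over $\Anaive$. The Hodge filtrations define a smooth
$\scrG$-equivariant morphism $\wti\calA\to\Mnaive$.
\item[(iii)] There is an \'etale cover $U\to\Anaive$ with a lift $U\to\wti\calA$ such
that the composite $U\to\Mnaive$ is \'etale.
\end{enumerate}

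Let $\omega$ be the Hodge filtration of the member of the universal chain indexed by
$\Lambda'$, and let $t$ denote the action of $\pi\in O_F$ on it. The scheme $\Aspl$
classifies a point of $\Anaive$ together with a line subbundle $\calL\subset\omega$
such that $(t-\pi)\calL=0$ and $(t+\pi)\omega\subset\calL$. It is closed in the bundle
of lines in $\omega$, hence projective over $\Anaive$. Let $Z\subset\Aspl$ be the
closed subscheme of the special fiber where $t\omega=0$. Then $\Abl$ is the blow-up of
$\Aspl$ along $Z$.

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmC}]
Over $\wti\calA$, the bundle $\omega$ is identified with the pullback of $\calF'$. By
Step 2 in the proof of Theorem \ref{Equations}, condition (4) can be omitted from the
definition of $\Mspl$. Therefore
\[
\wti{\calA}^{\rm spl}_{\mathbf K}:=\wti\calA\times_{\Anaive}\Aspl
=\wti\calA\times_{\Mnaive}\Mspl .
\]
By (ii), the two projections form the diagram of Theorem \ref{ThmA}. By Corollary
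\ref{center}, the subschemes $Z$ and $\tau^{-1}(*)$ have the same inverse image in
$\wti{\calA}^{\rm spl}_{\mathbf K}$. Blowing up commutes with flat base change, so
\[
\wti\calA\times_{\Anaive}\Abl=\wti\calA\times_{\Mnaive}\Mbl .
\]
This gives a diagram of the same kind for $\Abl$ and $\Mbl$.

Since $\tau$ and $\rho$ are isomorphisms on generic fibers, so are the maps
$\Abl\to\Aspl\to\Anaive$. By (i), all three have generic fiber $\Sh\otimes_KF$.
Finally, pull the two displayed identities back along $U\to\wti\calA$. By (iii), we
obtain an \'etale cover of $\Aspl$ which is \'etale over $\Mspl$, and an \'etale cover
of $\Abl$ which is \'etale over $\Mbl$. The remaining assertions are local for the
\'etale topology, so they follow from Theorems \ref{flat} and \ref{ThmD}.
\end{proof}

\end{document}
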